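\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ag}{\mathfrak{a}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kg}{\mathfrak{k}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\zg}{\mathfrak{z}}
\newcommand{\ta}{\tilde{\mathfrak{a}}}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\newcommand{\tkg}{\tilde{\mathfrak{k}}}
\newcommand{\tp}{\tilde{\mathfrak{p}}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\teta}{\tilde{\eta}}
\newcommand{\ty}{\tilde{y}}
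\newcommand{\tw}{\tilde{w}}
\newcommand{\tk}{\tilde{k}}
\newcommand{\tm}{\tilde{m}}
\newcommand{\tl}{\tilde{\ell}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\Obb}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathrm{s}}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Real moment cones and restricted root multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An embedding of Riemannian symmetric spaces defines a convex cone, which records how the orbits of the larger isotropy representation project onto those of the smaller one. Paradan described this cone through the Schubert calculus of the complexified groups. We describe it using only the restricted Weyl groups and the root multiplicities: we give a closed formula for its indicator function and a list of its facets. We then prove a transfer theorem which says exactly when a change of multiplicities preserves the cones of an embedding and of its Levi pairs. In particular, only the ratios of the multiplicities matter. This extends a theorem of Kapovich, Leeb and Millson from diagonal embeddings to all embeddings.
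\end{abstract}

\tableofcontents

\section{Introduction}

Let $G\subset\tG$ be connected real reductive groups, with compatible Cartan decompositions $\g=\kg\oplus\pg$ and $\tg=\tkg\oplus\tp$. Let $\pi:\tp\to\pg$ be the orthogonal projection, and fix Weyl chambers $\ag_+$, $\ta_+$ in maximal abelian subspaces $\ag\subset\ta$ of $\pg\subset\tp$. We study the set
$$
\Pi=\Pi_\pg(\tK,K)=\big\{(\txi,\xi)\in\ta_+\times\ag_+\ ;\ K\xi\subset\pi(\tK\txi)\big\}.
$$

For complex groups, the inequalities of $\Pi$ were found by Berenstein--Sjamaar \cite{BS} and Ressayre \cite{Res}. O'Shea and Sjamaar \cite{OS} showed that in general $\Pi$ is a linear section of the cone of the complexified pair, and so is a rational convex polyhedral cone. They also asked for a complete system of inequalities involving only the restricted Weyl groups and the real flag manifolds \cite[\S 9]{OS}.

For the diagonal embedding $G\subset G^s$, Kapovich, Leeb and Millson \cite{KLM} gave such a system and proved that $\Pi$ depends only on the restricted Weyl group. For an arbitrary embedding, the sharpest published description is Paradan's (\cite[Theorem 1.7]{P2}, see also \cite[Chapter 7]{P3}). His inequalities are indexed by the restricted Weyl groups, but they are selected by intersection numbers in flag varieties of the complexified groups.

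We remove the complexified groups from this description (Theorem \ref{th:main}), and we determine how the cone depends on the remaining data (Theorem \ref{th:transfer}). The simplest consequence is the following.

\begin{theorem}\label{th:intro}
The cone $\Pi$ depends only on the inclusion $\ag\subset\ta$, on the two restricted Weyl groups, and on the restricted root multiplicities of $\g$ and $\tg$ up to a common positive factor.
\end{theorem}

In contrast with the diagonal case, the multiplicities cannot be omitted. Embeddings sharing the same $\ag\subset\ta$ and the same Weyl groups can have arbitrarily many different cones (Example \ref{ex:sharp}).

\subsection{Restricted root data}\label{sec:data}

Throughout, $G\subset\tG$ are the identity components of real algebraic subgroups of $GL(n,\R)$ that are stable under transposition. We equip $\tg$ with the trace form $\mathrm{Tr}(XY^t)$, or with any scalar product for which $\tkg\perp\tp$ and $\ad(X^t)$ is the adjoint of $\ad(X)$. This choice is immaterial, since on the dual spaces $\pi$ is the restriction of linear forms.

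Let $W,\tW$ be the restricted Weyl groups and let $\Sigma,\tS$ be the sets of \emph{indivisible} restricted roots. The \emph{multiplicities} are
$$
m_\alpha=\dim\g_\alpha+\dim\g_{2\alpha}\quad(\alpha\in\Sigma),\qquad
\tm_\alpha=\dim\tg_\alpha+\dim\tg_{2\alpha}\quad(\alpha\in\tS).
$$
We write $\Ccal=\ta_+\times\ag_+$, and we call the points of its interior $\Ccal^\circ$ \emph{regular}. We also put
$$
\zg=\ag\cap Z(\tg),\qquad E=\{(\txi,\xi)\in\ta\times\ag\ ;\ \txi-\xi\perp\zg\}.
$$
Then $\Pi\subset E$, and $\zg$ is the space of $\tW$-fixed vectors of $\ag$. On $\ta$, the map $\pi$ is the orthogonal projection to $\ag$.

For $\gamma\in\ag$, a superscript $\gamma$ denotes a centralizer, or the set of roots vanishing on $\gamma$. The identity components of $G^\gamma\subset\tG^\gamma$ form the \emph{Levi pair} of $\gamma$. The groups $K^\gamma,\tK^\gamma$ have the same orbits in $\pg^\gamma,\tp^\gamma$ as their identity components. The set
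$$
\Omega^\gamma=\{(\ty,y)\in\ta\times\ag\ ;\ y\in\pi(\tK^\gamma\ty)\}
$$
is the union of the $\tW^\gamma\times W^\gamma$-translates of the cone of the Levi pair. In particular $\Pi=\Omega^0\cap\Ccal$.

\begin{definition}
Two pairs $G\subset\tG$ and $G'\subset\tG'$ have the \emph{same Weyl datum} if we are given a linear isomorphism $\ta\simeq\ta'$ which carries $\ag,\tW,W$ to $\ag',\tW',W'$.
\end{definition}

In this situation we identify $\ta$ with $\ta'$. After rescaling the scalar product of $\tg'$ on its simple ideals and modifying it on its centre, the identification is an isometry. The roots of the two pairs agree up to positive factors, so $(\tm,m)$ and $(\tm',m')$ are functions on the same set.

\subsection{Description of the main result}

For $\gamma,y\in\ag$ and $\ty\in\ta$, define
\begin{equation}\label{eq:N}
N(\ty,y;\gamma)=\sum_{\substack{\alpha\in\tS\\ \alpha(\gamma)>0,\ \alpha(\ty)>0}}\tm_\alpha\ -\sum_{\substack{\alpha\in\Sigma\\ \alpha(\gamma)>0,\ \alpha(y)\geq0}}m_\alpha .
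\end{equation}
Let $\ell^\gamma(y)$ be the sum of the $m_\alpha$ over the positive roots $\alpha\in\Sigma^\gamma$ with $\alpha(y)>0$, and define $\tl^\gamma(\ty)$ in the same way. We abbreviate $\ell=\ell^0$ and $\tl=\tl^0$.

Choose a rational simplicial fan $\Fcal$ with support $\ag_+$, such that every root of $\tS$ has constant sign ($+$, $0$ or $-$) on the relative interior $\sigma^\circ$ of each cone $\sigma\in\Fcal$. The same then holds for the roots of $\Sigma$. The zero cone belongs to $\Fcal$. Pick $\gamma_\sigma\in\sigma^\circ$ for each $\sigma$. For $(\txi,\xi)\in\ta\times\ag$, we set
\begin{equation}\label{eq:Q}
Q_{\txi,\xi}(t)=\sum_{\sigma\in\Fcal}(-1)^{\dim\sigma}\sum_{v\in W\gamma_\sigma}\ \sum_{(\ty,y)}
t^{\,\ell(v)+N(\ty,y;\gamma_\sigma)+\tl^{\gamma_\sigma}(\ty)+\ell^{\gamma_\sigma}(y)},
\end{equation}
where the last sum runs over the $(\ty,y)\in\tW\txi\times W\xi$ such that $(\ty-y,e)>0$ for each edge vector $e$ of $\sigma$. The exponents can be negative. We write $Q^\gamma$ for the same expression formed with the Levi pair of $\gamma$.

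Finally, let $\Sigma(\tg/\g)$ be the set of non-zero weights of $\ag$ in $\tg/\g$. Only the rays spanned by these weights will matter, and they are determined by $(\tS,\tm)$ and $(\Sigma,m)$.

\begin{theorem}\label{th:main}
Let $(\txi,\xi)\in\Ccal$.

\smallskip
\noindent{\bf A.} For every pair $G\subset\tG$, the expression $Q_{\txi,\xi}$ is a polynomial in $t$. We have $Q_{\txi,\xi}(0)=1$ if $(\txi,\xi)\in\Pi$, and $Q_{\txi,\xi}=0$ otherwise.

\smallskip
\noindent{\bf B.} Assume, as in \cite{P2}, that every ideal of $\tg$ contained in $\g$ is central. Then $(\txi,\xi)\in\Pi$ if and only if $(\txi,\xi)\in E$ and
\begin{equation}\label{eq:ineq}
(\xi,\gamma)\geq(\txi,\tw\gamma)
\end{equation}
for all unit vectors $\gamma\in\ag\cap\zg^\perp$ and all $\tw\in\tW/\tW^\gamma$ such that:
\begin{enumerate}
\item[a)] $\Vect(\Sigma(\tg/\g)\cap\gamma^\perp)=\Vect(\Sigma(\tg/\g))\cap\gamma^\perp$;
\item[b)] $\tl(\tw\gamma)=\ell(\gamma)$;
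\item[c)] $Q^\gamma_{\tw^{-1}\teta,\eta}\neq0$ for some $(\teta,\eta)\in\Ccal^\circ$.
\end{enumerate}
These pairs $(\gamma,\tw)$ are in bijection with the facets of $\Pi$ that meet $\Ccal^\circ$.
\end{theorem}

Condition c) is a finite check, because \eqref{eq:Q} is constant on the cells of an explicit hyperplane arrangement. The hypothesis of Part B is harmless: a semisimple ideal common to $\g$ and $\tg$ splits off, and contributes to $\Pi$ the factor $\{\txi=\xi\}$ when the same chamber is used for it on both sides.

\subsection{The transfer theorem}

We call $\gamma\in\ag$ \emph{essential} if every vector of $\ag$ fixed by $W^\gamma$ is fixed by $\tW^\gamma$. A \emph{fundamental weight} of $\tS^\gamma$ is a unit vector on an edge of one of its Weyl chambers, taken in the span of $\tS^\gamma$.

\begin{definition}
A \emph{test} is a pair $(\gamma,\varpi)$, where $\gamma$ is essential and $\varpi$ is a fundamental weight of $\tS^\gamma$ with $\pi(\varpi)\neq0$. The test is a \emph{gap} if $0\notin\pi(\tK^\gamma\varpi)$.
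\end{definition}

Tests depend only on the Weyl datum. The vector $\gamma$ matters only through $\tS^\gamma$, so there are finitely many tests to consider.

We attach to each test a linear form in the multiplicities. Consider the pairs $(\ty,\beta)\in\tW^\gamma\varpi\times(\ag\setminus\{0\})$ such that
\begin{equation}\label{eq:beta}
\beta\in\pi\big((\tK^\gamma\cap\tK^\beta)\,\ty\big).
\end{equation}
There are finitely many of them (Proposition \ref{prop:strata}), and $(\varpi,\pi(\varpi))$ is one. Choose one with $\|\beta\|$ minimal and put
$$
\nu_{\gamma,\varpi}(\tilde x,x)=\sum_{\substack{\alpha\in\tS^\gamma\\ \alpha(\beta)>0,\ \alpha(\ty)>0}}\tilde x_\alpha\ -\sum_{\substack{\alpha\in\Sigma^\gamma\\ \alpha(\beta)>0}}x_\alpha .
$$

\begin{theorem}\label{th:transfer}
Let $G\subset\tG$ and $G'\subset\tG'$ have the same Weyl datum, and let $\nu_{\gamma,\varpi}$ be the linear forms of the first pair. The following are equivalent.
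\begin{enumerate}
\item $\Omega^\gamma=\Omega'^{\,\gamma}$ for all $\gamma\in\ag$. In particular $\Pi=\Pi'$.
\item The two pairs have the same gaps.
\item For every test, $\nu_{\gamma,\varpi}(\tm,m)=0$ if and only if $\nu_{\gamma,\varpi}(\tm',m')=0$.
\end{enumerate}
Moreover, $\Omega^\gamma\subset\Omega'^{\,\gamma}$ for all $\gamma$ if and only if every gap of the second pair is a gap of the first.
\end{theorem}

Condition {\it 3} holds when $(\tm',m')=c\,(\tm,m)$ with $c>0$, which gives Theorem \ref{th:intro}. The next consequence allows one to realize a cone inside a smaller pair, for instance with real matrices.

\begin{corollary}\label{cor:descent}
Let two pairs have the same Weyl datum, and suppose that $\Omega'^{\,\gamma}\subset\Omega^\gamma$ for all $\gamma$. If $\tm'\geq c\,\tm$ and $m'\leq c\,m$ for some $c>0$, then $\Pi'=\Pi$.
\end{corollary}

\subsection{Comparison with earlier results}

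Condition a) of Theorem \ref{th:main} is Paradan's admissibility condition. Conditions b) and c) replace his intersection number and his trace identity. A facet occurs in every complete system of inequalities, so our list is contained in his, up to normalization.

For $\tG=G^s$, a fundamental weight lies in a single factor, on which $\pi$ is injective. Every test is therefore a gap, whatever the multiplicities, and Theorem \ref{th:transfer} gives the theorem of \cite{KLM} quoted above. The equality of the cones of a split pair and of its complexification, due to O'Shea and Sjamaar, is an instance of Theorem \ref{th:intro} with $c=2$. Our proofs do use their convexity theorem.

Several ideas come from earlier work. Formula \eqref{eq:Q} is obtained by inverting Kirwan's recursion \cite{Kir} with Langlands' lemma, as was done for bundles on curves \cite{LR}, quivers \cite{Rei} and period domains \cite{DOR}. Here the virtual Poincar\'e polynomial of real points replaces point counting, and this is why only restricted roots appear. The study of facets through critical points goes back to Horn \cite{Horn}. Their relation with Levi subgroups is due, for complex groups, to Brion \cite{Br} and Ressayre \cite{Res}; see also \cite{VW}. Proposition \ref{prop:gen} is a real version of an observation of Kiers \cite{Kie} on extremal rays, which itself follows Belkale--Kiers \cite{BK}.

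\section{Strata of real flag manifolds}

\subsection{The Kirwan--Ness stratification}

Fix $(\txi,\xi)\in\ta\times\ag$, and put
$$
M=\tK\txi\times K\xi,\qquad \Ecal=\tW\txi\times W\xi,\qquad \Psi(\tX,X)=\pi(\tX)-X .
$$
The manifold $M$ is the real locus of the product of the complex flag varieties attached to $\txi$ and $-\xi$, and $\Psi:M\to\pg$ is the gradient map of the diagonal action of $G$.

Let $\beta\in\ag$. The function $(\Psi,\beta)$ is Morse--Bott \cite{DKV}. Its critical components are the real flag manifolds $Z_O=(\tK^\beta\times K^\beta)\,O$, where $O$ is a $\tW^\beta\times W^\beta$-orbit in $\Ecal$. The number \eqref{eq:N} is constant on $O$, and we denote it by $N(O;\beta)$. The index of $Z_O$ is
$$
\sum_{\alpha(\beta)>0,\ \alpha(\ty)>0}\tm_\alpha+\sum_{\alpha(\beta)>0,\ \alpha(y)<0}m_\alpha=N(O;\beta)+\dim K\beta,\qquad (\ty,y)\in O.
$$
Let $Y_O\to Z_O$ be the stable manifold of $Z_O$ for the downward gradient flow. It is preserved by a parabolic subgroup $P_\beta\subset G$ with $G/P_\beta\simeq K\beta$. Let
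$$
Z^{ss}_{\beta,O}=\{z\in Z_O\ ;\ \overline{G^\beta z}\cap\Psi^{-1}(\beta)\neq\emptyset\},
$$
and let $Y^{ss}_{\beta,O}$ be its preimage in $Y_O$. We call $(\beta,O)$ a \emph{type} if $Z^{ss}_{\beta,O}\neq\emptyset$. Thus
\begin{equation}\label{eq:type}
(\beta,O)\text{ is a type}\iff\beta\in\Psi(Z_O)\iff(\ty,y+\beta)\in\Omega^\beta\ \text{ for }(\ty,y)\in O.
\end{equation}
We write $M^{ss}=Z^{ss}_{0,\Ecal}$. We use the following known facts.

\begin{proposition}\label{prop:strata}
\begin{enumerate}
\item There are finitely many types. The manifold $M$ is the disjoint union, over the types with $\beta\in\ag_+$, of the submanifolds $S_{\beta,O}=G\,Y^{ss}_{\beta,O}\simeq G\times_{P_\beta}Y^{ss}_{\beta,O}$. The set $Z^{ss}_{\beta,O}$ is open in $Z_O$, so $S_{\beta,O}$ has codimension $N(O;\beta)$.
\item A type satisfies $N(O;\beta)=0$ if and only if $\|\beta\|=\min_M\|\Psi\|$. Such a type exists.
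\item Suppose that $(\txi,\xi)$ is rational and that the scalar product is the trace form. Then $Z^{ss}_{\beta,O}$ is Zariski open in $Z_O$, the strata are Zariski locally closed, and the isomorphisms in {\it 1} are isomorphisms of real algebraic varieties.
\end{enumerate}
\end{proposition}

Point {\it 1} is due to Kirwan \cite{Kir} for complex groups and to Heinzner--Schwarz--St\"otzel \cite{HSS} for real groups. Point {\it 2} says that the stratum of minimal norm is open and that the others have empty interior; this is proved in \cite[\S\S 3.2--3.4]{P1}. It applies to every type, since $\ag_+$ can be chosen to contain $\beta$. For {\it 3}, the complex strata and their fibrations are algebraic \cite[\S\S 12--13]{Kir}. Those with $\beta\in\ag$ are stable under complex conjugation, and the objects above are their real points \cite[\S 3.4]{P1}.

\subsection{Virtual Poincar\'e polynomials}

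McCrory and Parusi\'nski \cite{MP} attach to the set $V$ of real points of a real algebraic variety a polynomial $\mathsf P(V)\in\Z[q]$. It is invariant under isomorphism, additive under decomposition into a Zariski closed subset and its complement, and multiplicative under products. It satisfies $\mathsf P(\R^k)=q^k$, and it has degree $\dim V$ if $V\neq\emptyset$. It is therefore multiplicative in Zariski locally trivial fibrations.

For a Zariski open subset $V$ of a real flag manifold $Z$, put
$$
[V]=t^{\dim Z}\,\mathsf P(V)(t^{-1})\in\Z[t].
$$
If $V\neq\emptyset$, its complement has smaller dimension, so $[V](0)=[Z](0)=1$. Counting Bruhat cells by codimension gives
\begin{equation}\label{eq:bruhat}
[K\beta]=\sum_{v\in W\beta}t^{\ell(v)},\qquad [Z_O]=\sum_{(\ty,y)\in O}t^{\tl^\beta(\ty)+\ell^\beta(y)} .
\end{equation}

\begin{lemma}\label{lem:count}
Under the hypotheses of Proposition \ref{prop:strata}.3,
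$$
[M]=\sum_{(\beta,O)}[K\beta]\;t^{N(O;\beta)}\,[Z^{ss}_{\beta,O}],
$$
where the sum runs over the types with $\beta\in\ag_+$.
\end{lemma}

\begin{proof}
The fibration $S_{\beta,O}\to G/P_\beta$ is trivial over each translate of the open Bruhat cell. The map $Y_O\to Z_O$ is equivariant under $\tG^\beta\times G^\beta$, so it too is trivial over the translates of the open cell of $Z_O$. Its fibres are orbits of a unipotent group, hence affine spaces. Therefore
$$
\mathsf P(S_{\beta,O})=\mathsf P(K\beta)\,q^{\dim Y_O-\dim Z_O}\,\mathsf P(Z^{ss}_{\beta,O}).
$$
We add these identities and divide by $q^{\dim M}$.
\end{proof}

\subsection{The spectral map}

Let $\s:\tp\to\Ccal$ send $X$ to the dominant representatives of $\tK X$ and $K\pi(X)$. This map is continuous and semialgebraic, and its image is $\Pi$. The set $\s^{-1}(\Ccal^\circ)$ is open and dense, so $\Pi\cap\Ccal^\circ$ is dense in $\Pi$.

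\begin{lemma}\label{lem:diff}
\begin{enumerate}
\item Let $(\teta,\eta)\in\Ccal^\circ$, and let $X=\tk\teta$ with $\tk\in\tK$ and $\pi(X)=\eta$. Then $\s$ is smooth near $X$, and the orthogonal complement of the image of $d_X\s$ is
$$
\{(-\tk^{-1}\gamma,\gamma)\ ;\ \gamma\in\ag,\ [\gamma,X]=0\}.
$$
\item $\dim\Pi=\dim\ta+\dim\Vect(\Sigma(\tg/\g))$.
\end{enumerate}
\end{lemma}

\begin{proof}
At regular elements the dominant representative is a smooth function, and $d_X\s(V)=(\mathrm{pr}_{\ta}(\tk^{-1}V),\mathrm{pr}_{\ag}(V))$. So $(\tilde\gamma,\gamma)\in\ta\times\ag$ is orthogonal to the image exactly when $\tk\tilde\gamma+\gamma=0$. Since $\tk\ta$ is the centralizer of $X$ in $\tp$, this proves {\it 1}.

Every $K$-orbit in $\tp$ meets $\ag\oplus(\tp\cap\g^\perp)$. Write $X=\eta+Y$ accordingly. An element $\gamma\in\ag$ commutes with $X$ exactly when it is annihilated by every weight occurring in $Y$. If $u\in\g^\perp$ is a weight vector of non-zero weight, that weight occurs in $u+u^t\in\tp\cap\g^\perp$. Hence all of $\Sigma(\tg/\g)$ occurs in a generic $Y$. By {\it 1}, the minimal corank of $d\s$ is $\dim\ag-\dim\Vect(\Sigma(\tg/\g))$, which gives {\it 2}.
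\end{proof}

\section{Proof of the main theorem}

\subsection{The closed formula}

Part A involves $\txi$ and $\xi$ only through the linear forms they define, so we may use the trace form. Both $Q_{\txi,\xi}$ and the indicator function of $\Pi$ are constant on the cells of a finite arrangement of rational hyperplanes. Each cell contains a rational point, so we may assume that $(\txi,\xi)$ is rational. We shall prove
\begin{equation}\label{eq:goal}
Q_{\txi,\xi}=[M^{ss}].
\end{equation}
This gives Part A, since $M^{ss}\neq\emptyset$ if and only if $(\txi,\xi)\in\Pi$.

We use the superscript $\sigma$ for $\gamma_\sigma$. A root vanishing on $\gamma_\sigma$ vanishes on $\sigma$, so $\Vect(\sigma)$ is central in $\tg^\sigma$. Let $O$ be a $\tW^\sigma\times W^\sigma$-orbit in $\Ecal$, and let $Z_{\sigma,O}=(\tK^\sigma\times K^\sigma)\,O$. The orthogonal projection of $\Psi$ to $\Vect(\sigma)$ is constant on $Z_{\sigma,O}$. Its value $p_{\sigma,O}$ is a rational vector.

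For $(\ty,y)\in O$, we may view $(Z_{\sigma,O},\Psi-p_{\sigma,O})$ as the manifold and gradient map attached to the Levi pair of $\gamma_\sigma$ and to the point $(\ty,y+p_{\sigma,O})$. Let $V_{\sigma,O}\subset Z_{\sigma,O}$ be its semistable set, which may be empty. Put
$$
A_{\sigma,O}=[K\gamma_\sigma]\,t^{N(O;\gamma_\sigma)}\,[Z_{\sigma,O}],\qquad
B_{\sigma,O}=[K\gamma_\sigma]\,t^{N(O;\gamma_\sigma)}\,[V_{\sigma,O}].
$$

\begin{lemma}\label{lem:AB}
We have $A_{\sigma,O}=\sum B_{\tau,O'}$, where the sum runs over the cones $\tau\in\Fcal$ containing $\sigma$ and the $\tW^\tau\times W^\tau$-orbits $O'\subset O$ such that $p_{\tau,O'}\in\tau^\circ+\Vect(\sigma)$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:count} to $(Z_{\sigma,O},\Psi-p_{\sigma,O})$. The Weyl chamber of $G^\sigma$ is $\ag_++\Vect(\sigma)$. It is the disjoint union of the sets $\tau^\circ+\Vect(\sigma)$ for $\tau\supset\sigma$.

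Let $\delta\in\tau^\circ+\Vect(\sigma)$. A root vanishing on $\sigma$ has the same sign on $\delta$ as on $\gamma_\tau$. So the centralizers of $\delta$ in $\tg^\sigma$ and $\g^\sigma$ are $\tg^\tau$ and $\g^\tau$. By \eqref{eq:type}, $(\delta,O')$ is a type exactly when $\delta+p_{\sigma,O}\in\Psi(Z_{\tau,O'})$. Since $\delta+p_{\sigma,O}\in\Vect(\tau)$, this means that $\delta=p_{\tau,O'}-p_{\sigma,O}$ and $V_{\tau,O'}\neq\emptyset$. The types thus correspond to the non-zero terms of the stated sum.

A root is positive on $\gamma_\tau$ if and only if it is positive on $\gamma_\sigma$, or vanishes on $\sigma$ and is positive on $\delta$. Hence the stratum of $(\delta,O')$ has codimension $N(O';\gamma_\tau)-N(O;\gamma_\sigma)$, and its contribution to $[Z_{\sigma,O}]$ is
$$
[K^\sigma\delta]\;t^{N(O';\gamma_\tau)-N(O;\gamma_\sigma)}\,[V_{\tau,O'}].
$$
The fibration $K\gamma_\tau\to K\gamma_\sigma$ gives $[K\gamma_\tau]=[K\gamma_\sigma][K^\sigma\delta]$, and the lemma follows.
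\end{proof}

By \eqref{eq:bruhat}, $Q_{\txi,\xi}$ is the sum of the $(-1)^{\dim\sigma}A_{\sigma,O}$ over the $(\sigma,O)$ such that $(p_{\sigma,O},e)>0$ for every edge vector $e$ of $\sigma$. We substitute Lemma \ref{lem:AB} and compute the coefficient of a given $B_{\tau,O'}$.

Let $e_1,\dots,e_k$ be edge vectors of $\tau$, and write $p=p_{\tau,O'}=\sum_i c_ie_i$. A face $\sigma$ of $\tau$ is given by a subset $I\subset\{1,\dots,k\}$. It determines the orbit $O\supset O'$, and $(p_{\sigma,O},e_i)=(p,e_i)$ for $i\in I$. The coefficient is therefore
$$
\sum_{I}(-1)^{|I|}\prod_{i\in I}\mathbf 1_{(p,e_i)>0}\prod_{i\notin I}\mathbf 1_{c_i>0}
=\prod_{i=1}^k\big(\mathbf 1_{c_i>0}-\mathbf 1_{(p,e_i)>0}\big).
$$
Suppose that $k\geq1$ and that this product is non-zero. Then $c_i\,(p,e_i)\leq0$ for every $i$, so $\|p\|^2\leq0$. Thus $p=0$ and every factor vanishes, a contradiction. This is Langlands' lemma. Only $\tau=\{0\}$ contributes, and $B_{\{0\},\Ecal}=[M^{ss}]$. This proves \eqref{eq:goal}. \qed

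\subsection{The inequalities}

Under the hypothesis of Part B, the common kernel of $\Sigma(\tg/\g)$ is $\zg$ \cite[Lemma 1.4]{P2}. By Lemma \ref{lem:diff}.2, $\Pi$ spans $E$. Hence $\Pi$ is cut out in $E\cap\Ccal$ by the facets that meet $\Ccal^\circ$, and it suffices to prove the last assertion of the theorem.

Let $\gamma\in\ag\cap\zg^\perp$ be a unit vector and let $\tw\in\tW$. Put
$$
D=\{(\teta,\eta)\in\Ccal^\circ\ ;\ (\tw^{-1}\teta,\eta)\in\Omega^\gamma\}.
$$
By Part A for the Levi pair, c) means that $D\neq\emptyset$. The set $D$ lies in $\Pi$ and in the hyperplane $H\subset E$ where \eqref{eq:ineq} is an equality. Note that $(0,\gamma)\in E\setminus H$.

The cone $\tw^{-1}\ta_+\times\ag_+$ lies in a chamber of the Levi pair. So $D$ is the intersection of $\Ccal^\circ$ with an isometric copy of the convex cone of that pair. We have $\Sigma(\tg^\gamma/\g^\gamma)=\Sigma(\tg/\g)\cap\gamma^\perp$. Therefore, if $D\neq\emptyset$, Lemma \ref{lem:diff}.2 shows that
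\begin{equation}\label{eq:a}
\text{a) holds}\iff\dim D=\dim E-1 .
\end{equation}

Let $(\teta,\eta)\in D$. For small $\epsilon>0$, the vector $\eta_\epsilon=\eta-\epsilon\gamma$ lies in the interior of $\ag_+$. Consider $M_\epsilon=\tK\teta\times K\eta_\epsilon$, and the $\tW^\gamma\times W^\gamma$-orbit $O$ of $(\tw^{-1}\teta,\eta_\epsilon)$. By \eqref{eq:type}, $(\epsilon\gamma,O)$ is a type. Since $\teta$ and $\eta_\epsilon$ are regular, $N(O;\epsilon\gamma)=\tl(\tw\gamma)-\ell(\gamma)$. Proposition \ref{prop:strata}.2 gives
\begin{equation}\label{eq:b}
\text{b) holds}\iff\min_{M_\epsilon}\|\Psi\|=\epsilon .
\end{equation}

\emph{Conditions a), b), c) give a facet.} By \eqref{eq:b}, $(\teta,\eta-\epsilon\gamma)\notin\Pi$ for $(\teta,\eta)\in D$ and small $\epsilon>0$. So $D$ is a convex subset of the boundary of $\Pi$, of codimension one in $E$ by \eqref{eq:a}. It lies in a facet, which spans $H$. The direction $(0,-\gamma)$ points out of $\Pi$ along this facet, so the inequality of the facet is \eqref{eq:ineq}.

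\emph{Every facet $\Phi$ meeting $\Ccal^\circ$ arises exactly once.} Let $f$ be a linear form on $\ta\times\ag$ which is non-negative on $\Pi$ and cuts out $\Phi$. Take $(\teta,\eta)\in\Phi\cap\Ccal^\circ$, and $X=\tk\teta$ with $\pi(X)=\eta$. The function $f\circ\s$ is minimal at $X$. By Lemma \ref{lem:diff}.1, $f$ is the scalar product with $(-\tk^{-1}\gamma,\gamma)$ for some $\gamma\in\ag$ commuting with $X$.

The form $f$ is determined up to a positive factor and up to $E^\perp=\{(-\zeta,\zeta);\zeta\in\zg\}$. It has a unique normalization for which $\gamma$ is a unit vector orthogonal to $\zg$. As $\tk^{-1}\gamma\in\ta$, we have $\tk^{-1}\gamma=\tw\gamma$ for a unique $\tw\in\tW/\tW^\gamma$. The pair $(\gamma,\tw)$ depends only on $\Phi$, and $X\in\tK^\gamma\tw^{-1}\teta$. Hence $\Phi\cap\Ccal^\circ\subset D$. This gives c), and a) follows from \eqref{eq:a}.

To obtain b), let $(\tX_1,X_1)\in M_\epsilon$ and let $\eta_1\in\ag_+$ represent $K\pi(\tX_1)$. Then $(\eta_1,\gamma)\geq(\teta,\tw\gamma)=(\eta,\gamma)$. The distance between two $K$-orbits is the distance between their dominant points, so
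$$
\|\Psi(\tX_1,X_1)\|\geq\|\eta_1-\eta_\epsilon\|\geq(\eta_1-\eta_\epsilon,\gamma)\geq\epsilon .
$$
The value $\epsilon$ is attained, since $(\epsilon\gamma,O)$ is a type. So b) holds by \eqref{eq:b}. \qed

\section{Proof of the transfer theorem}

\subsection{Generators of the cone}

Let $\Pi_0$ be the union of the sets $\s(\tp^\gamma)$ for $\gamma\in\ag\setminus\zg$. It is a closed subset of $\Pi$. Its points are the dominant representatives of the points of the $\Omega^\gamma$ with $\tS^\gamma\neq\tS$.

\begin{proposition}\label{prop:gen}
If $\ag=\zg$, then $\Pi=\{(\txi,\pi(\txi));\ \txi\in\ta_+\}$. Otherwise, the convex cone $\Pi$ is generated by $\Pi_0$ together with, when $\gamma=0$ is essential, those points $(\varpi,0)$ of $\Pi$ for which $\varpi$ is a fundamental weight of $\tS$.
\end{proposition}

\begin{proof}
If $\ag=\zg$, then $\pg=\ag$ is central in $\tg$, and $\pi$ is constant on $\tK$-orbits.

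Suppose that $\ag\neq\zg$. The subspace $\Lambda=\{(\zeta,\pi(\zeta));\ \zeta\in\ta\cap Z(\tg)\}$ lies in $\Pi_0$. We have $\Pi=\Lambda+\Pi_1$, where $\Pi_1$ consists of the points of $\Pi$ with $\txi\perp Z(\tg)$. On $\Pi_1$ we have $\xi\perp\zg$ and $\|\xi\|\leq\|\txi\|$, and $\txi$ varies in a pointed cone. So $\Pi_1$ is a pointed polyhedral cone, and it is generated by its extremal rays.

Let $x=(\txi,\xi)\notin\Pi_0$ span an extremal ray of $\Pi_1$. Then $\txi\neq0$. Let $B$ be an open ball of $E$, centred at $x$ and disjoint from $\Pi_0$. By Lemma \ref{lem:diff}.1, $\s:\tp\to E$ is a submersion above each point of $\Pi\cap B\cap\Ccal^\circ$. This set is thus open and closed in the convex set $B\cap\Ccal^\circ$. It is non-empty because regular points are dense in $\Pi$. Hence $B\cap\Ccal^\circ\subset\Pi$, and taking closures gives $B\cap\Ccal\subset\Pi$.

It follows that $x\pm\epsilon u\in\Pi_1$ for small $\epsilon$, whenever $u$ is one of the following vectors:
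\begin{itemize}
\item $(0,\xi)$;
\item $(0,\zeta)$, with $\zeta\in\ag\cap\zg^\perp$ fixed by $W$;
\item $(\varpi,0)$, with $\varpi$ a dominant fundamental weight having a positive coefficient in $\txi$.
\end{itemize}
By extremality, each such $u$ is a multiple of $x$. Since $\txi\neq0$, the three cases show respectively that $\xi=0$, that $0$ is essential, and that $\txi$ is a multiple of a fundamental weight.
\end{proof}

\subsection{Conclusion}

We argue by induction on the cardinality of $\tS^\gamma$. The common centralizer of $\gamma,\delta\in\ag$ is the centralizer of $\gamma+\epsilon\delta$ for small $\epsilon>0$. So a Levi pair of a Levi pair is again a Levi pair. Write $\delta\prec\gamma$ when $\tS^\delta\subsetneq\tS^\gamma$.

\begin{lemma}\label{lem:step}
Let two pairs have the same Weyl datum, and let $\gamma\in\ag$.
\begin{enumerate}
\item Suppose that $\Omega^\delta\subset\Omega'^{\,\delta}$ for all $\delta\prec\gamma$, and that every gap $(\gamma,\varpi)$ of the second pair is a gap of the first. Then $\Omega^\gamma\subset\Omega'^{\,\gamma}$.
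\item For a test $(\gamma,\varpi)$ we have $\nu_{\gamma,\varpi}(\tm,m)\geq0$, with equality exactly when the test is a gap of the first pair.
\item Suppose that $\Omega^\delta=\Omega'^{\,\delta}$ for all $\delta\prec\gamma$. Then a test $(\gamma,\varpi)$ is a gap of the second pair if and only if $\nu_{\gamma,\varpi}(\tm',m')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it 1.} Apply Proposition \ref{prop:gen} to the Levi pair of $\gamma$ in $G\subset\tG$. In its first case, the cone depends only on the Weyl datum. In its second case, the generators coming from smaller Levi pairs lie in $\Omega'^{\,\gamma}$ by hypothesis. A generator $(\varpi,0)$ either satisfies $\pi(\varpi)=0$ or comes from a test which is not a gap, so it also lies in $\Omega'^{\,\gamma}$. We conclude by the convexity of the cone of the second Levi pair.

{\it 2.} Consider the Levi pair of $\gamma$ and the manifold $M=\tK^\gamma\varpi\times\{0\}$. By \eqref{eq:type}, its non-zero types are given by \eqref{eq:beta}. The number $\nu_{\gamma,\varpi}(\tm,m)$ is the codimension attached to a non-zero type of least norm. By Proposition \ref{prop:strata}.2, it vanishes if and only if $\min_M\|\Psi\|>0$.

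{\it 3.} Condition \eqref{eq:beta}, for either pair, implies $(\ty,\beta)=\|\beta\|^2>0$. Since $\ty$ lies in the span of $\tS^\gamma$, some root of $\tS^\gamma$ is non-zero on $\beta$. Thus $\delta=\gamma+\epsilon\beta$ satisfies $\delta\prec\gamma$, and \eqref{eq:beta} reads $(\ty,\beta)\in\Omega^\delta$. So \eqref{eq:beta} has the same solutions for both pairs. The form $\nu_{\gamma,\varpi}$ can therefore be used for the second pair, and {\it 2} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:transfer}]
A test is a gap exactly when $(\varpi,0)\notin\Omega^\gamma$. This gives one direction of the last assertion, and Lemma \ref{lem:step}.1 gives the other by induction. Exchanging the two pairs, we obtain {\it 1}$\iff${\it 2}.

If {\it 1} holds, then {\it 3} follows from points {\it 2} and {\it 3} of the lemma. Conversely, assume {\it 3}, and suppose that $\Omega^\delta=\Omega'^{\,\delta}$ for all $\delta\prec\gamma$. By points {\it 2} and {\it 3} of the lemma, the two pairs have the same gaps of the form $(\gamma,\varpi)$. By point {\it 1}, used in both directions, $\Omega^\gamma=\Omega'^{\,\gamma}$.
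\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:descent}]
Suppose by induction that $\Omega^\delta=\Omega'^{\,\delta}$ for all $\delta\prec\gamma$. If a test $(\gamma,\varpi)$ is not a gap of the first pair, then
$$
\nu_{\gamma,\varpi}(\tm',m')\geq c\,\nu_{\gamma,\varpi}(\tm,m)>0,
$$
so it is not a gap of the second. Lemma \ref{lem:step}.1 gives $\Omega^\gamma\subset\Omega'^{\,\gamma}$, and the opposite inclusion was assumed.
\end{proof}

\section{Eigenvalues and singular values}

In this section $\F$ is $\R$, $\C$ or $\Hbb$, and $d=\dim_\R\F$. All groups are replaced by their identity components. For $p>q$, the group $U(p,q;\F)$ has Weyl group $B_q$. Its multiplicities are $d$ on the roots $\pm e_i\pm e_j$ and $d(p-q)+d-1$ on the roots $\pm e_i$.

\subsection{The role of the multiplicities}

\begin{example}\label{ex:sharp}
For $p>q$ and $k\geq0$, the pairs $O(p,q)\subset O(p+k,q)$ have the same Weyl datum. The map $\pi$ deletes $k$ rows of a $(p+k)\times q$ matrix. Up to a scalar, the orbit of the $r$-th fundamental weight consists of the partial isometries of rank $r$. It meets $\ker\pi$ exactly when $r\leq k$. So $k=0,\dots,q$ give $q+1$ different cones.
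\end{example}

\begin{example}
Let $\F\subset\F'$ be division algebras, with $\F'=\Obb$ allowed when $n=3$. Let $\pi$ take the $\F$-part of an $n\times n$ Hermitian matrix over $\F'$. Both root systems are of type $A_{n-1}$, with $m=d$ and $\tm=\dim_\R\F'$. By Theorem \ref{th:intro}, the cone depends only on $n$ and $k=\tm/m$.

For $\R\subset\C$, it consists of the $(\lambda,\mu)$ such that $2\mu$ is the spectrum of a sum of two Hermitian matrices of spectrum $\lambda$ \cite[Introduction]{P3}. The same description thus holds for $\C\subset\Hbb$ and $\Hbb\subset\Obb$.

To illustrate \eqref{eq:Q}, take $\F=\R$, traceless $3\times3$ matrices, $\txi=(2,-1,-1)$ and $\xi=0$. The four faces of $\ag_+$ give
\begin{align*}
Q_{\txi,0}&=(1+t^k+t^{2k})-(1+t+t^2)\big(t^{2k-2}+t^{k-2}(1+t^k)-(1+t)\,t^{2k-3}\big)\\
&=(1-t^{k-1})(1-t^{k-2}).
\end{align*}
So a $3\times3$ projection of rank one can have scalar real part over $\Hbb$ and $\Obb$, but not over $\R$ or $\C$.
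\end{example}

\subsection{Block matrices}

In the next two statements the multiplicities for different $\F$ are not proportional.

\begin{proposition}
Let $p>q$. The cone formed by the spectrum of a Hermitian matrix of size $p+q$ over $\F$ and the singular values of its off-diagonal $p\times q$ block does not depend on $\F$.
\end{proposition}

For $\F=\C$ this is the cone described by Fomin, Fulton, Li and Poon \cite{FFLP}, who also treat real matrices.

\begin{proof}
The pair is $U(p,q;\F)\subset GL(p+q,\F)$. Take the real case as the second pair. Real symmetric matrices are Hermitian, so $\Omega'^{\,\gamma}\subset\Omega^\gamma$ for all $\gamma$. We have $\tm'=\tm/d$ and $m'\leq m/d$, so Corollary \ref{cor:descent} applies.
\end{proof}

\begin{proposition}
Let $p_i>q_i\geq1$ for $1\leq i\leq s$, and put $p=\sum p_i$, $q=\sum q_i$. The cone formed by the singular values of a $p\times q$ matrix over $\F$ and of its diagonal blocks of sizes $p_i\times q_i$ does not depend on $\F$. For fixed $q_i$, it is also independent of the $p_i$ in the range where $\sum_{j\neq i}(p_j-q_j)\geq q_i$ for all $i$.
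\end{proposition}

\begin{proof}
The pair is $\prod_iU(p_i,q_i;\F)\subset U(p,q;\F)$. Its Weyl datum is $\prod_iB_{q_i}\subset B_q$, acting on $\ag=\ta=\R^q$. We compute the gaps.

If $\gamma$ is essential, two non-zero coordinates of $\gamma$ in different blocks have different absolute values. The Levi pair is then a product of factors on which $\pi$ is the identity, and of one pair of block type. The latter has blocks of sizes $p_i'\times q_i'$, with $0\leq q'_i\leq q_i$ and $p'_i-q'_i=p_i-q_i$. Put $p'=\sum p'_i$ and $q'=\sum q'_i$.

Tests in the factors of the first kind are gaps. In the last factor, a test is not a gap exactly when some partial isometry of a given rank $r\leq q'$ vanishes on the diagonal blocks. The least number of rows and columns covering all the positions outside these blocks is
$$
\rho=\min\Big(q',\ \min_i\,(p'+q'-p'_i-q'_i)\Big).
$$
A matrix supported on these positions has rank at most $\rho$. By K\"onig's theorem, every rank $r\leq\rho$ is attained by a partial permutation matrix. So the test is a gap if and only if $r>\rho$, which does not depend on $\F$. In the stated range $p'-p'_i\geq q'_i$ for all $i$, so $\rho=q'$. Theorem \ref{th:transfer} gives both assertions.
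\end{proof}

\subsection{An open question}

For two pairs with the same Weyl datum, do the inequalities $\tm'\geq c\,\tm$ and $m'\leq c\,m$ alone imply $\Pi\subset\Pi'$? We have not been able to decide this. The proof of Corollary \ref{cor:descent} gives $\Omega^\gamma\subset\Omega'^{\,\gamma}$ whenever the cones of all smaller Levi pairs agree. By Theorem \ref{th:transfer}, it would suffice to show that every gap of the second pair is a gap of the first.

\end{document}
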